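\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{hypothesis}{Hypothesis}
\crefname{observation}{Observation}{Observations}
\crefname{hypothesis}{Hypothesis}{Hypotheses}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\clip}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb Z}

\title{\textsc{The Complexity of Binary Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
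A game in which each of $n$ agents has two actions is described by $N=n2^n$ payoffs, and its Nash equilibria can be computed in time $N^{O(\log\log N)}$. We prove that such a game can encode a search over $\Theta(n\log n)$ bits. It follows that the exponent $\log\log N$ is optimal for deciding what an agent can earn in equilibrium, under the $k\times k$ clique hypothesis, and for finding any equilibrium at all, under an analogous hypothesis for End-of-Line. Both bounds already hold at accuracy $N^{-o(1)}$, and so exclude fully polynomial approximation schemes.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many strategic situations involve a large number of agents who each make a yes-or-no decision. For games with a fixed number of agents and many actions, the work of \citet*{DGP} and \citet*{CDT} shows that finding a Nash equilibrium from the payoff table is PPAD-hard. These results do not cover the opposite case of many agents with two actions each, where the table is so large that a polynomial-time algorithm can afford to inspect every action profile and every combination of supports. This leaves a basic question: can the equilibria of such a game be computed in time polynomial in the size of its table?

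We answer this question in the negative, under hypotheses stated below, and we identify the exact order of the exponent. Call a game \emph{binary} if every agent has two actions, and write $N=n2^n$ for the number of payoffs when there are $n$ agents. General methods for polynomial inequalities solve binary games in time $N^{O(\log\log N)}$ \citep{Renegar}. We show that the factor $\log\log N$ has a concrete source:
\begin{quote}
In a binary game with $n$ agents, a constant fraction of the agents can each store $\Omega(\log n)$ bits in a mixed strategy, and equilibrium conditions can read and process all of these bits at once.
\end{quote}
Three features of our analysis deserve comment at the outset.

First, the input is the full payoff table. Binary games with succinct descriptions are PPAD-hard even at constant accuracy \citep{Rub18}, but writing out the table makes those instances exponentially longer.

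Second, we study exact equilibria and accurate approximations, with an error that is allowed to be much larger than $1/N$ but tends to zero. For a fixed error, the faster running time $N^{O(\log\log\log N)}$ is attainable \citep*{BBP}, and we prove no lower bound in that case.

Third, our reductions are unconditional, whereas the running-time bounds that follow from them are conditional. For the problem of deciding what an agent can earn, we assume that exhaustive search is optimal, up to a constant in the exponent, for the $k\times k$ clique problem of \citet*{LMS}.\footnote{\citet{LMS} derive this statement from the exponential time hypothesis of \citet{IP}. The latter has recently been reported to be false, and we do not use it. See \citet{MIT}, who attribute to Szeider the proposal to adopt a $k\times k$ clique hypothesis in its own right.} Finding some equilibrium is a problem that always has a solution, and so calls for an assumption about a problem of the same kind. We introduce one for End-of-Line, the problem that defines PPAD \citep{Pap}. We do not know how to derive it from the hypotheses previously used for PPAD.

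\subsection{Overview of results}

In \cref{sec:power}, we study which systems of equations can be written as the equilibrium conditions of a binary game. Expected payoffs are linear in each agent's strategy, so the obstacle is nonlinearity. We show that $D$ auxiliary variables make the first $D$ powers of $D$ variables simultaneously available, at a cost per variable that does not depend on $D$ (\cref{prop:powers}). We deduce that a broad class of fixed-point problems in $s$ variables, each of which takes polynomially many distinguishable values, can be embedded in binary games with $O(s)$ agents (\cref{thm:network}).

In \cref{sec:complexity}, we turn to running times. We consider Boolean circuits with $m$ nodes whose gates are arbitrary functions of up to $m^{2/3}$ bits. We reduce satisfiability for such circuits to a question about equilibrium payoffs in a binary game with only $O(m/\log m)$ agents (\cref{thm:sat}), and we reduce End-of-Line for such circuits to finding an equilibrium in a game of the same size (\cref{thm:eol}). Under the respective hypotheses, both equilibrium problems therefore have complexity $N^{\Theta(\log\log N)}$ (\cref{cor:sat,cor:eol}). Without any hypothesis, a fully polynomial approximation scheme for binary games would solve End-of-Line in time $2^{O(m/\log m)}$. To our knowledge, these are the first superpolynomial lower bounds, conditional or not, for games in normal form with a bounded number of actions.

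\subsection{Illustrative example and comparison with other lower bounds}

Suppose that agents $1,\dots,s$ choose action $1$ with probabilities $x_1,\dots,x_s$, and that we want other agents' payoffs to depend on the squares $x_1^2,\dots,x_s^2$. The usual remedy is to give each agent $i$ an imitator whose strategy $x_i'$ equals $x_i$ in equilibrium, and to use the product $x_ix_i'$.\footnote{Additional agents that carry products and powers appear, for example, in the universality theorem of \citet{Datta} and in the gadgets of \citet{DGP}.} This takes $s$ new agents. Reaching degree $D$ by repeated squaring takes about $s\log D$ of them, which is as many as one would need to write each $x_i$ in binary, so nothing is gained.

Now suppose instead that a single new agent holds the sum $h=x_1+\dots+x_s$, suitably scaled. Then
\[
x_i^2=x_i\Bigl(h-\sum_{j\ne i}x_j\Bigr)\qquad\text{for every }i,
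\]
and the right-hand side is linear in each of $x_1,\dots,x_s,h$. One agent thus supplies all $s$ squares. Our reductions rest on the extension of this identity to higher powers.

The closest earlier lower bounds concern two-agent games at constant accuracy. There, the quasi-polynomial algorithm of \citet*{LMM} is nearly matched by conditional lower bounds, due to \citet*{BKW} for equilibria with high payoffs and to \citet{Rub16} for arbitrary equilibria.\footnote{See \citet{Gol} for the dependence on the accuracy. The study of decision problems about equilibrium payoffs goes back to \citet{GZ}.} For binary games, $2^{\Omega(n)}$ lower bounds are known for query complexity \citep{Bab,Rub16} and for communication complexity \citep{BR}. Bounds of these two kinds cannot exceed the size of the input. Finally, \citet{MM} show that a binary game can have about $n!/e$ regular totally mixed equilibria. Listing all equilibria therefore takes $N^{\Omega(\log\log N)}$ steps, but this says nothing about the cost of finding one or of answering a yes-or-no question.

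\section{Setup}\label{sec:setup}

A \emph{binary game} has agents $1,\dots,n$ and payoff functions $u_i:\{0,1\}^n\to[0,1]$. It is given by a table of $N=n2^n$ rational numbers of at most $N$ bits each. The games that we construct need only $O(n)$ bits per entry. A mixed profile is a vector $x\in[0,1]^n$, where $x_i$ is the probability that $i$ chooses action $1$. It is an \emph{$\epsilon$-equilibrium} if no agent can raise her expected payoff by more than $\epsilon$ by deviating, and an \emph{equilibrium} if this holds with $\epsilon=0$. A \emph{fully polynomial approximation scheme} finds an $\epsilon$-equilibrium in time polynomial in $N$ and $1/\epsilon$.

A polynomial is \emph{multilinear} if it has degree at most one in each variable. We write $\clip{y}:=\min\{1,\max\{0,y\}\}$. Distances and Lipschitz constants refer to the maximum norm, and $\log$ has base two.

We next define the two problems from which we reduce.

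\begin{definition*}[Wide circuits]
A \emph{wide circuit of size $m$} is a Boolean circuit with at most $m$ nodes, inputs included, in which each gate is an arbitrary function of at most $m^{2/3}$ earlier nodes, given by its truth table.

In \emph{wide satisfiability}, we are given such a circuit with one output and must decide whether some input makes the output equal to $1$.

In \emph{wide End-of-Line}, we are given two such circuits $S,P:\{0,1\}^\ell\to\{0,1\}^\ell$. They define a graph with an edge $u\to v$ whenever $u\neq v$, $S(u)=v$ and $P(v)=u$. The vertex $0$ has an outgoing edge and no incoming edge. We must find an \emph{endpoint}, that is, a vertex other than $0$ with exactly one incident edge.
\end{definition*}

Ordinary circuits are a special case. An instance of size $m$ has a description of length $2^{O(m^{2/3})}$, and exhaustive search solves either problem in time $2^{O(m)}$.

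In the \emph{$k\times k$ clique} problem, we are given a graph whose vertices form a $k\times k$ array and must decide whether it has a clique with one vertex in each row.

\begin{hypothesis}\label{hyp:clique}
The $k\times k$ clique problem cannot be solved in time $2^{o(k\log k)}$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:eol}
Wide End-of-Line cannot be solved in time $2^{o(m)}$.
\end{hypothesis}

We use \cref{hyp:clique} only through its consequence that wide satisfiability cannot be solved in time $2^{o(m)}$. \cref{hyp:eol} is the same statement for End-of-Line.\footnote{The hypothesis of \citet*{BPR} and \citet{Rub16} concerns ordinary circuits and tolerates a polylogarithmic loss in the exponent. It is too coarse for our reduction, since the whole gap between polynomial time and the upper bound is a single logarithmic factor in the exponent.}

\section{Expressive power}\label{sec:power}

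This section embeds fixed-point problems in binary games with few agents. Our starting point is a standard observation: multilinear equations cost two agents each \citep[cf.][]{DGP}. Proofs of all results are collected in \cref{app:proofs}.

\begin{observation}\label{obs:game}
Let $F_1,\dots,F_q$ be multilinear polynomials in $z_1,\dots,z_q$, and let $K\geq1$ satisfy $|F_i(z)-z_i|\le K$ for all $i$ and all $z\in\{0,1\}^q$. There is a binary game with $2q$ agents such that, writing $z$ for the strategies of the first $q$ agents:
\begin{enumerate}[(i)]
\item in every $\epsilon$-equilibrium, $|z_i-\clip{F_i(z)}|\le 8K\epsilon$ for all $i$;
\item every $z\in[0,1]^q$ with $z=F(z)$ occurs in some equilibrium.
\end{enumerate}
\end{observation}

We say that the equation $z_i=F_i(z)$ \emph{holds within $\eta$} if $|z_i-\clip{F_i(z)}|\le\eta$.

\subsection{Powers}

How many additional variables are needed to obtain nonlinear terms? The next result shows that the variables in a group can share this cost.

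\begin{proposition}\label{prop:powers}
Fix $D\ge1$, let $\Lambda:=2\cdot4^D$, and let $(x_i)_{i\in\Gamma}$ be at most $D$ variables in $[0,1]$. There are $D$ auxiliary variables $z_1,\dots,z_D\in[0,1]$, one multilinear equation for each of them, and multilinear polynomials $Q_{i,t}(x,z)$ for $i\in\Gamma$ and $0\le t\le D$, such that:
\begin{enumerate}[(i)]
\item if the equations hold within $\eta\le 1/(2\Lambda D)$, then $|Q_{i,t}(x,z)-x_i^t|\le2\Lambda D\eta$ for all $i$ and $t$;
\item for every $x$, the equations have an exact solution $z$.
\end{enumerate}
The polynomials $Q_{i,t}$ and the right-hand sides of the equations are bounded by $2^D\Lambda$ in absolute value on the unit cube.
\end{proposition}

The auxiliary variables hold the complete homogeneous symmetric polynomials of the group. \cref{prop:powers} lets us apply any polynomial of degree $D$ to any one member of a group. We can also multiply polynomials of members of \emph{different} groups, since a product of multilinear polynomials in disjoint sets of variables is multilinear.

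\subsection{Networks}

We now describe the fixed-point problems that we can embed. They resemble the generalized circuits of \citet{CDT}, except that each variable has a large range and each gate is an arbitrary Lipschitz function of many variables. Fix $\delta:=1/100$.

\begin{definition*}[Networks]
A \emph{network of size $s$} consists of an integer $M$ with $10\le M\le s^{1/100}$, variables $y_1,\dots,y_s\in[0,M]$, and \emph{gates} $f_1,\dots,f_s:[0,M]^s\to[0,M]$. Each gate $f_j$ is $100M$-Lipschitz and depends only on a given set $I_j$ of at most $s^{3/4}$ variables. A \emph{solution} is a vector $y$ with $|y_j-f_j(y)|\le\delta$ for all $j$.

A variable is \emph{free} if $f_j(y)=y_j$. The network is \emph{acyclic} if the other variables can be ordered so that the gate of each depends only on free and earlier variables.
\end{definition*}

We assume that gates can be evaluated exactly, in time $2^{O(s)}$, at rational points with $O(\log s)$ bits per coordinate. This holds for all networks below.

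\begin{theorem}\label{thm:network}
Every sufficiently large network can be simulated by a binary game with linearly many agents. Formally, from a network of size $s$ one can construct, in time $2^{O(s)}$, a binary game with $n$ agents, $s\le n\le82s$, with the following properties. Let $x\in[0,1]^s$ denote the strategies of the first $s$ agents.
\begin{enumerate}[(i)]
\item In every $2^{-s^{0.9}}$-equilibrium, $Mx$ is a solution of the network.
\item If the network is acyclic, then for every choice of values in $[0,M]$ for the free variables there is an equilibrium in which $Mx$ takes these values.
\end{enumerate}
\end{theorem}

A variable of a network can hold an integer with $\Omega(\log s)$ bits, yet \cref{thm:network} spends only a constant number of agents on it. The proof replaces each gate by a polynomial and applies \cref{prop:powers}. Two inputs of a gate may fall in the same group, so we keep ten copies of each variable and group the copies in ten different ways.

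\section{Complexity}\label{sec:complexity}

We begin with the upper bound, which is a direct application of \citet{Renegar}.

\begin{proposition}\label{prop:upper}
In time $N^{O(\log\log N)}$ one can decide whether a binary game has an equilibrium in which a given agent earns at least $1/2$, and one can find a $2^{-N}$-equilibrium.
\end{proposition}

The rest of this section gives matching lower bounds.\footnote{All bounds extend to any fixed number of actions per agent. The logarithm of the table size is still of order $n$, the upper bound has the same proof, and the lower bounds follow by duplicating an action.}

\subsection{Equilibrium payoffs}

Our first reduction packs the bits of a circuit, about $\log m$ at a time, into the variables of a network. Packing of this kind is also how \citet{LMS} obtain their lower bounds.

\begin{theorem}\label{thm:sat}
From a wide circuit of size $m$ one can construct, in time $2^{O(m/\log m)}$, a binary game with $n=\Theta(m/\log m)$ agents, one of whom is designated, such that:
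\begin{enumerate}[(i)]
\item if the circuit is satisfiable, the designated agent earns at least $0.98$ in some equilibrium;
\item otherwise, she earns at most $0.02$ in every $2^{-n^{0.9}}$-equilibrium.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sat}
Under \cref{hyp:clique}, no algorithm running in time $N^{o(\log\log N)}$ decides whether a binary game has an equilibrium in which a given agent earns at least $1/2$. This remains true when the game is promised to fall under one of the two cases of \cref{thm:sat}.
\end{corollary}

Note that $2^{-n^{0.9}}=N^{-o(1)}$. The difficulty is therefore not caused by irrational equilibria or by payoff differences that take many digits to detect.

\subsection{Finding an equilibrium}

The game of \cref{thm:sat} has an equilibrium for every input of the circuit, so finding one of them is easy. To show that finding an equilibrium can be hard, we need a game in which \emph{every} equilibrium reveals an answer.

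\begin{theorem}\label{thm:eol}
From an instance of wide End-of-Line of size $m$ one can construct, in time $2^{O(m/\log m)}$, a binary game with $n=\Theta(m/\log m)$ agents such that an endpoint can be read off from any $2^{-n^{0.9}}$-equilibrium by rounding.
\end{theorem}

The proof follows the approach of \citet*{HPV} and \citet{Rub16}, in which the edges of the graph become paths in a cube and all other points are pushed in a default direction. Here the entire computation, including the decoding of a point into a vertex, must fit into $O(m/\log m)$ variables. We use two registers that take turns copying from each other, and two control variables that move around a square once per edge.

\begin{corollary}\label{cor:eol}
A fully polynomial approximation scheme for binary games would solve wide End-of-Line in time $2^{O(m/\log m)}$. Under \cref{hyp:eol}, no algorithm running in time $N^{o(\log\log N)}$ finds a $2^{-n^{0.9}}$-equilibrium of every binary game.
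\end{corollary}

Excluding a fully polynomial scheme thus requires much less than \cref{hyp:eol}: it suffices that exhaustive search cannot be improved by a factor of $\log m$ in the exponent. The full hypothesis is needed only to match \cref{prop:upper}.

\section{Conclusion}

We have shown that the mixed strategies of $n$ agents with two actions each can carry a computation on $\Theta(n\log n)$ bits. Under the stated hypotheses, general algorithms for polynomial inequalities are therefore optimal for binary games up to a constant in the exponent, both for questions about equilibrium payoffs and for finding an equilibrium.

Two questions remain. Our hard instances require an error of order $2^{-n^{0.9}}$, and we do not know whether the same bound holds when the error is an inverse polynomial in $n$. It would also be valuable to weaken \cref{hyp:eol} so that it refers to arbitrary polynomial-size circuits on $m$-bit vertices. This would require a way of checking such circuits without storing their intermediate values.

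\appendix

\section{Technical Appendix}\label{app:proofs}

The proofs appear in the order of the main text. Throughout, $s$ and $m$ are larger than a suitable absolute constant.

\subsection{Appendix to \cref{sec:power}}

\subsubsection{Proof of \cref{obs:game}}

Pair each agent $i\le q$ with a \emph{checker} $q+i$. Agent $i$ earns $1$ if her action equals that of her checker, and $0$ otherwise. When the first $q$ agents play $a\in\{0,1\}^q$, the checker earns $1/2$ from action $0$ and $1/2+(F_i(a)-a_i)/(2K)$ from action $1$. All payoffs lie in $[0,1]$. By multilinearity, the checker's expected advantage from action $1$ is $(F_i(z)-z_i)/(2K)$.

For (i), suppose that $\clip{F_i(z)}>z_i+8K\epsilon$. Then $F_i(z)-z_i>8K\epsilon$ and $1-z_i>8K\epsilon$. The checker's advantage exceeds $4\epsilon$, so she plays $0$ with probability less than $1/4$. Action $1$ is then better for agent $i$ by more than $1/2$, and $i$ can gain more than $(1-z_i)/2>\epsilon$, a contradiction. The case $\clip{F_i(z)}<z_i-8K\epsilon$ is symmetric.

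For (ii), let every checker mix equally. Then all agents are indifferent.\hfill\qed

\subsubsection{Proof of \cref{prop:powers}}

In a formal variable $T$, write
\[
E(T):=\prod_{i\in\Gamma}(1-x_iT)=\sum_{t\ge0}(-1)^te_tT^t,\qquad \frac1{E(T)}=\sum_{t\ge0}h_tT^t .
\]
The $e_t$ are multilinear and nonnegative, and $\sum_te_t\le2^D$. The coefficient $h_t$ is the sum of all monomials of degree $t$ in at most $D$ variables, so $0\le h_t\le4^D$ for $t\le D$.

Set $g_0:=1$ and $g_t:=\Lambda(2z_t-1)$ for $1\le t\le D$, and let $G(T):=\sum_{t=0}^Dg_tT^t$. The equation for $z_t$ is
\[
z_t=\frac12+\frac{c_t}{2\Lambda},\qquad\text{where }c_t:=-\sum_{l=1}^t(-1)^le_l\,g_{t-l}.
\]
Let $Q_{i,t}$ be the coefficient of $T^t$ in $G(T)\prod_{j\in\Gamma\setminus\{i\}}(1-x_jT)$. Both $c_t$ and $Q_{i,t}$ are multilinear in $(x,z)$, have integer coefficients, and are bounded by $2^D\Lambda$ on the unit cube.

Define the errors $\xi_t:=g_t-c_t$. By the definition of $c_t$,
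\begin{equation}\label{eq:EG}
E(T)G(T)\equiv1+\sum_{t=1}^D\xi_tT^t\pmod{T^{D+1}}.
\end{equation}
Dividing by $E(T)$ and comparing coefficients gives $c_t=h_t+\sum_{l=1}^{t-1}\xi_lh_{t-l}$.

For (i), we show by induction that $|\xi_t|\le2\Lambda\eta$. If this holds for all indices below $t$, then $|c_t|\le4^D(1+2\Lambda D\eta)\le\Lambda$. The right-hand side of the equation for $z_t$ therefore lies in $[0,1]$ and is unchanged by $\clip{\cdot}$. Multiplying the equation by $2\Lambda$ gives $|\xi_t|\le2\Lambda\eta$. Now divide \eqref{eq:EG} by $1-x_iT$ to obtain
\[
Q_{i,t}=x_i^t+\sum_{l=1}^t\xi_l\,x_i^{t-l},
\]
which proves (i).

For (ii), take $z_t=1/2+h_t/(2\Lambda)\in[0,1]$. Then $g_t=h_t$, and all errors vanish.\hfill\qed

\subsubsection{Proof of \cref{thm:network}}

Let $D:=\lceil s^{1/20}\rceil$ and $r:=\lfloor s^{3/4}\rfloor$. We first state two lemmas. A partition of the variables \emph{isolates} a pair $(j,i)$ with $i\in I_j$ if the group containing $i$ contains no other element of $I_j$.

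\begin{lemma}\label{lem:partitions}
One can find, in polynomial time, ten partitions of $\{1,\dots,s\}$, each into at most $3s/D$ groups of size at most $D$, such that every pair $(j,i)$ with $i\in I_j$ is isolated by at least one of them.
\end{lemma}

\begin{proof}
Choose a prime $p$ with $\lceil s/D\rceil\le p\le2\lceil s/D\rceil$, so that $D<p\le3s/D$. Identify the variables with distinct points of $\{1,\dots,D\}\times\Z_p$. Each slope $\sigma\in\Z_p$ partitions this set into the $p$ lines $\{(l,\sigma l+c):1\le l\le D\}$, $c\in\Z_p$. Two distinct points share a line for at most one slope, so each pair is isolated by all but at most $r$ slopes.

By averaging, for any set of pairs there is a slope that isolates all but a fraction $r/p\le2s^{-1/5}$ of them. Choose ten slopes in turn, each for the pairs not yet isolated. At most $s^{7/4}(2s^{-1/5})^{10}<1$ pairs remain.
\end{proof}

\begin{lemma}\label{lem:bernstein}
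For each gate $f_j$ one can compute, in time $2^{O(s)}$, a polynomial $\pi_j$ in $(x_i)_{i\in I_j}$, of degree at most $D$ in each variable, such that
\[
0\le\pi_j(x)\le1\quad\text{and}\quad|M\pi_j(x)-f_j(Mx)|\le\delta/2\qquad\text{for all }x\in[0,1]^s.
\]
Its coefficients are multiples of $1/D$, and their absolute values sum to at most $3^{Dr}$. If $y_j$ is free, then $\pi_j(x)=x_j$.
\end{lemma}

\begin{proof}
We use Bernstein polynomials. The function $\varphi(x):=f_j(Mx)/M$ is $100M$-Lipschitz with values in $[0,1]$. For $\kappa\in\{0,\dots,D\}^{I_j}$, let $v_\kappa$ be $\varphi(\kappa/D)$ rounded down to a multiple of $1/D$, and set
\[
\pi_j(x):=\sum_\kappa v_\kappa\prod_{i\in I_j}\binom D{\kappa_i}x_i^{\kappa_i}(1-x_i)^{D-\kappa_i}.
\]
The sum has at most $(D+1)^r=2^{o(s)}$ terms. The bound on the coefficients follows from $\sum_l\binom Dl2^{D-l}=3^D$.

We have $\pi_j(x)=\mathbb E[v_\kappa]$, where the $\kappa_i$ are independent binomial variables with parameters $D$ and $x_i$. Hence $\pi_j(x)\in[0,1]$, and $\pi_j(x)=x_j$ for a free variable. By Hoeffding's lemma, each $\kappa_i/D-x_i$ is sub-Gaussian with variance proxy $1/(4D)$, so $\mathbb E\max_i|\kappa_i/D-x_i|\le\sqrt{\ln(2r)/(2D)}$. Therefore
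\[
|M\pi_j(x)-f_j(Mx)|\le\frac MD+100M^2\sqrt{\frac{\ln(2r)}{2D}} .
\]
This tends to zero, because $M^2\le s^{1/50}$ and $\sqrt D\ge s^{1/40}$.
\end{proof}

\begin{proof}[Proof of \cref{thm:network}]
We write down a multilinear system with three kinds of variables.
\begin{itemize}
\item For each of the ten partitions $\nu$ of \cref{lem:partitions} and each $i\le s$, there is a \emph{copy} $x_i^\nu$, with the equation $x_i^\nu=x_i$.
\item For each partition $\nu$ and each of its groups $\Gamma$, there are the $D$ \emph{auxiliary} variables and equations of \cref{prop:powers}, applied to $(x_i^\nu)_{i\in\Gamma}$. Denote the resulting polynomials by $Q^\nu_{i,t}$.
\item For each $j\le s$, there is a \emph{main} variable $x_j$, with the equation $x_j=F_j$. To define $F_j$, choose for each $i\in I_j$ a partition $\nu(j,i)$ that isolates $(j,i)$, and replace each monomial $\prod_{i\in I_j}x_i^{t_i}$ of $\pi_j$ by $\prod_{i\in I_j}Q^{\nu(j,i)}_{i,t_i}$.
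\end{itemize}
Two factors of such a product belong either to different partitions or to different groups of one partition. They involve disjoint sets of variables, so $F_j$ is multilinear.

There are at most $10s+30s+s=41s$ equations. Apply \cref{obs:game}, listing the main variables first, with
\[
K:=3^{Dr}(2^D\Lambda)^r+1=2^{O(s^{4/5})}.
\]
The resulting game has between $s$ and $82s$ agents. Each payoff has $O(s)$ bits and can be computed in time $2^{O(s)}$, so the table can be written in time $2^{O(s)}$.

For (i), consider an $\epsilon$-equilibrium with $\epsilon=2^{-s^{0.9}}$. All equations hold within $\eta:=8K\epsilon$, and $2\Lambda D\eta\le1$. In particular $|x_i^\nu-x_i|\le\eta$, so \cref{prop:powers} gives
\[
|Q^\nu_{i,t}-x_i^t|\le\theta:=(2\Lambda+1)D\eta .
\]
Since $r\theta\le1$, each product in $F_j$ differs from the monomial it replaces by at most $(1+\theta)^r-1\le2r\theta$. Hence $|F_j-\pi_j(x)|\le3^{Dr}\cdot2r\theta$. As $\pi_j(x)\in[0,1]$, the same bound holds for $|\clip{F_j}-\pi_j(x)|$, and so
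\[
M|x_j-\pi_j(x)|\le M\bigl(\eta+3^{Dr}\cdot 2r\theta\bigr)=2^{O(s^{4/5})}\epsilon\le\delta/2 .
\]
Together with \cref{lem:bernstein}, this shows that $|Mx_j-f_j(Mx)|\le\delta$ for all $j$.

For (ii), give the free main variables their prescribed values divided by $M$, and define the others in order by $x_j:=\pi_j(x)\in[0,1]$. Then $x_j=\pi_j(x)$ for all $j$, including the free ones. Set each copy equal to its original, and solve the auxiliary equations exactly. By \cref{prop:powers}(i) with $\eta=0$, we have $F_j=\pi_j(x)=x_j$. All equations hold exactly, and \cref{obs:game}(ii) applies.
\end{proof}

\subsection{Appendix to \cref{sec:complexity}}

\subsubsection{Proof of \cref{prop:upper}}

\citet[Theorem 1.1]{Renegar} shows that the feasibility of $g$ polynomial inequalities of degree at most $d\geq 2$ in $n$ real variables, with integer coefficients of at most $L$ bits, can be decided in time $L^{O(1)}(gd)^{O(n)}$.

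Let $\Delta_i(x)$ be agent $i$'s expected advantage from action $1$. The equilibria are the solutions of
\[
0\le x_i\le1,\qquad x_i\Delta_i(x)\ge0,\qquad(1-x_i)\Delta_i(x)\le0\qquad(1\le i\le n).
\]
These are $O(n)$ inequalities of degree at most $n$. After clearing denominators, their coefficients have $N^{O(1)}$ bits. Adding a payoff constraint, or restricting $x$ to a box, therefore gives a problem that can be decided in time $N^{O(1)}n^{O(n)}=N^{O(\log\log N)}$.

To find an $\epsilon$-equilibrium, bisect until a box of side at most $\epsilon/(2n)$ is known to contain an equilibrium. This takes $O(n\log(n/\epsilon))$ feasibility tests. Expected payoffs are $1$-Lipschitz in each coordinate, so every point of this box is an $\epsilon$-equilibrium.\hfill\qed

\subsubsection{Circuits and tests in networks}

The proofs of \cref{thm:sat,thm:eol} share two building blocks. Let
\[
w:=\lfloor(\log m)/200\rfloor,\qquad M:=2^w-1 .
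\]
Identify $\{0,\dots,M\}$ with $\{0,1\}^w$. For circuits with $\ell\le m$ inputs, let $d:=\lceil\ell/w\rceil$, and pad the input to $dw$ bits with bits that the circuits ignore. A \emph{register} is a vector $X$ of $d$ variables. It \emph{reads} $u\in\{0,\dots,M\}^d$ if $\|X-u\|\le1/4$.

\begin{lemma}\label{lem:circuit}
Consider a register $X$ and a circuit with $O(m)$ nodes and outputs, whose gates have at most $m^{2/3}$ inputs. Group its outputs into integers of at most $w$ bits. One can add $O(m/w)$ variables, including one for each of these integers, such that the following holds in every solution: if $X$ reads $u$, then each output variable is within $\delta$ of the corresponding output on $u$. Each new gate is $4M$-Lipschitz and depends on at most $wm^{2/3}$ variables, all of which lie in $X$ or were added earlier.
\end{lemma}

\begin{proof}
List the gates of the circuit in topological order and cut the list into blocks of at most $w$ consecutive gates. Append one block for each output integer, consisting of gates that copy its bits. Create one variable per block. The bits of a block are determined by at most $wm^{2/3}$ bits from the input and from earlier blocks. The integer that encodes the block is thus a function $F:\{0,\dots,M\}^I\to\{0,\dots,M\}$ of a set $I$ of at most $wm^{2/3}$ earlier integers. Give the block the gate
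\[
f(y):=F([y_I])\cdot\clip{2-4\dist(y_I,\Z^I)},
\]
where $[y_I]$ is a nearest integer vector. This function is $4M$-Lipschitz on the unit cube centred at each integer vector and vanishes on the boundaries of these cubes. It is therefore well defined and $4M$-Lipschitz everywhere.

If all variables in $I$ are within $1/4$ of their correct values, then $f(y)$ is the correct value of the block, and the block's variable is within $\delta\le1/4$ of it. The claim follows by induction over the blocks.
\end{proof}

A \emph{test} is a nonnegative $10M$-Lipschitz function of a bounded number of variables. A variable is \emph{on} if it is at least $1-\delta$, and \emph{off} if it is at most $\delta$.

\begin{lemma}\label{lem:flag}
Given $q$ tests, one can add at most $2q$ variables, each depending only on earlier ones, so that the last of them, called the \emph{flag}, has the following property in every solution: it is on if all tests are at most $1/10$, and it is off if some test is at least $1/5$.
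\end{lemma}

\begin{proof}
For each test $\phi$, add a variable with gate $\clip{2-10\phi}$. It is on if $\phi\le1/10$ and off if $\phi\ge1/5$. Combine these variables along a binary tree, using the gate $\clip{2\min\{y,y'\}-1/2}$. This gate equals $1$ if both inputs are on, and equals $0$ if one of them is off. All these gates are $100M$-Lipschitz.
\end{proof}

The networks below have $O(m/w)$ variables. We add variables with gate $0$, if necessary, so that their size satisfies $s\ge m/w$. Then $s=\Theta(m/\log m)$, $10\le M\le s^{1/100}$ and $wm^{2/3}\le s^{3/4}$, as the definition of a network requires.

\subsubsection{Proof of \cref{thm:sat}}

Take a register $X$ of free variables, and use \cref{lem:circuit} to compute the output of the circuit in a variable $o$. Let $V$ be the flag of the tests $|o-1|$ and $\dist(X_i,\Z)$, $i\le d$. Add a variable $Z$ with gate $M\clip V$. This network is acyclic. Apply \cref{thm:network}, and add a designated agent who affects nobody and whose payoff is the action of the agent representing $Z$. Her expected payoff is $Z/M$.

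If $u$ satisfies the circuit, then by \cref{thm:network}(ii) some equilibrium has $X=u$. By \cref{thm:network}(i), it yields a solution of the network. All tests are at most $\delta$, so $V$ is on and $Z/M\ge1-2\delta=0.98$.

Suppose that the circuit is unsatisfiable. Since $n\ge s$, every $2^{-n^{0.9}}$-equilibrium yields a solution. If $V$ were not off, all tests would be below $1/5$. Then $X$ would read some $u$, and $|o-1|<1/5$ would force the output on $u$ to be $1$. Hence $V$ is off, and $Z/M\le2\delta=0.02$.\hfill\qed

\subsubsection{Proof of \cref{cor:sat}}

Encode a choice of one vertex in each row by $k\lceil\log k\rceil$ bits. Divide the rows into at most $\lceil\sqrt k\rceil$ bands of at most $\lceil\sqrt k\rceil$ rows. For each pair of bands, one gate checks that the choices in these bands are valid and pairwise adjacent. There are $O(k)$ such gates, each with $O(\sqrt k\log k)$ inputs, and $O(k)$ further gates compute their conjunction. For large $k$, this is a wide circuit of size $m=\Theta(k\log k)$, and it is satisfiable if and only if the clique exists.

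The game of \cref{thm:sat} has $\log N=\Theta(m/\log m)$ and $\log\log N=\Theta(\log m)$. A running time of $N^{o(\log\log N)}$ is therefore $2^{o(m)}=2^{o(k\log k)}$, and so is the time needed for the reduction.\hfill\qed

\subsubsection{Proof of \cref{thm:eol}}

Let $S$ and $P$ write zeros in the padding bits. Vertices with nonzero padding are then isolated, and the rest of the graph is unchanged. We may thus take the vertex set to be $\{0,\dots,M\}^d$. By \cref{thm:network}, it suffices to construct a network of size $O(m/w)$ in which every solution has a register that reads an endpoint.

\paragraph{The network.}
There are two registers $X,Y$ and two control variables $a,b$. Using \cref{lem:circuit}, we add:
\begin{itemize}
\item a register $\tilde S$ and a variable $o$ that compute, from $X$, the value of $S$ and the bit indicating an outgoing edge;
\item a register $\tilde P$ and a variable $\iota$ that compute, from $Y$, the value of $P$ and the bit indicating an incoming edge.
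\end{itemize}
Each of the two bits is computed by one copy of $S$, one copy of $P$ and $O(m)$ comparison gates.

Let $R:[0,M]\to[0,M]$ equal the integer $l$ at all points within $1/4$ of $l$, and be linear in between. It is $2$-Lipschitz, and we apply it coordinatewise. The following are abbreviations, not variables:
\begin{gather*}
\beta:=\clip{a-5},\qquad \tau:=\clip{b-5},\qquad\rho:=\clip{b-1},\\
A=(A^X,A^Y):=\bigl(R(X),\;(1-\tau)R(X)+\tau R(\tilde S)\bigr),\\
B=(B^X,B^Y):=\bigl((1-\tau)R(Y)+\tau R(\tilde P),\;R(Y)\bigr).
\end{gather*}
Thus $A$ keeps $X$ fixed and moves $Y$ towards its successor, while $B$ keeps $Y$ fixed and moves $X$ towards its predecessor. Using \cref{lem:flag}, we add three flags, with $i$ ranging over $1,\dots,d$:
\begin{itemize}
\item $V_A$, for the tests $\dist(X_i,\Z)$, $|Y_i-A^Y_i|$ and $|o-1|$;
\item $V_B$, for the tests $\dist(Y_i,\Z)$, $|X_i-B^X_i|$ and $|\iota-1|$;
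\item $V_0$, for the tests $X_i$ and $Y_i$.
\end{itemize}
Abbreviate
\[
V:=\beta V_A+(1-\beta)V_B,\qquad J:=\min\{a-3,\;8-a,\;8-b,\;b-3+4V_0\}.
\]
The gates of $(X,Y)$ are the coordinates of $\rho\,(\beta A+(1-\beta)B)$. The gate of $a$ is $a+1/2-V$ and the gate of $b$ is $b+J$, both truncated to $[0,M]$.

Each coordinate of $A$ and $B$ lies in $[0,M]$, depends on at most three variables, and is $(M+2)$-Lipschitz. All tests and gates therefore satisfy the required bounds, and the network has $O(m/w)$ variables.

\paragraph{Consequences of the gates.}
Fix a solution. If $X$ reads $u$, then $A=(u,(1-\tau)u+\tau S(u))$ exactly. If $Y$ reads $v$, then $B=((1-\tau)v+\tau P(v),v)$ exactly. \cref{lem:circuit,lem:flag} give:
\begin{enumerate}[(a)]
\item If $V_A$ is not off, then $X$ reads a vertex with an outgoing edge and $\|(X,Y)-A\|<1/5$. If $X$ reads such a vertex and $\|(X,Y)-A\|\le\delta$, then $V_A$ is on.
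\item If $V_B$ is not off, then $Y$ reads a vertex with an incoming edge and $\|(X,Y)-B\|<1/5$. If $Y$ reads such a vertex and $\|(X,Y)-B\|\le\delta$, then $V_B$ is on.
\end{enumerate}
Since $M\ge10$ and $b+J\le8$, the gates of the control variables give:
\begin{enumerate}[(a),start=3]
\item If $a\le9$, then $V>\delta$. If $a\ge1$, then $V<1-\delta$.
\item We have $J\le\delta$. If $b>\delta$, then $J\ge-\delta$.
\end{enumerate}

\paragraph{Step 1: if $\tau=0$, then $V_0$ is off.}
Suppose that $\tau=0$ and $V_0$ is not off. All coordinates of $X$ and $Y$ are then below $1/5$, so both registers read $0$ and $A=B=0$. The register gates give $\|(X,Y)\|\le\delta$, and hence $V_0$ is on. The vertex $0$ has an outgoing edge and no incoming edge, so $V_A$ is on by (a) and $V_B$ is off by (b).

Since $b\le5$ and $V_0$ is on, the last two terms in $J$ exceed $\delta$. By (d), either $a\le3+\delta$ or $a\ge8-\delta$. In the first case $\beta=0$ and $V=V_B\le\delta$. In the second case $\beta=1$ and $V=V_A\ge1-\delta$. Both contradict (c).

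\paragraph{Step 2: the control variables lie near the boundary of a square.}
If $b\le\delta$, then $\rho=\tau=0$ and $\|(X,Y)\|\le\delta$, so $V_0$ is on, contrary to Step~1. Hence $|J|\le\delta$ by (d). In particular $3-\delta\le a\le8+\delta$, and (c) gives
\begin{equation}\label{eq:V}
\delta<V<1-\delta .
\end{equation}
If $\tau>0$, then $b>5$. If $\tau=0$, then $V_0\le\delta$, and $J\ge-\delta$ gives $b\ge3-5\delta$. In both cases $\rho=1$, so
\begin{equation}\label{eq:reg}
\|(X,Y)-\beta A-(1-\beta)B\|\le\delta .
\end{equation}
Finally, one of the four terms in $J$ is at most $\delta$. In the order in which they are listed, these possibilities imply $\beta=0$, $\beta=1$, $\tau=1$ and $\tau=0$. Therefore
\begin{equation}\label{eq:side}
\beta\in\{0,1\}\quad\text{or}\quad \tau\in\{0,1\}.
\end{equation}

\paragraph{Step 3: $X$ reads an endpoint.}
Since $V>\delta$, either $\beta>0$ and $V_A$ is not off, or $\beta<1$ and $V_B$ is not off.

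Consider the first case. By (a), $X$ reads a vertex $u$ with an outgoing edge, and $\|(X,Y)-A\|<1/5$. If $\beta=1$, then \eqref{eq:reg} and (a) show that $V=V_A$ is on, contrary to \eqref{eq:V}. So $0<\beta<1$, and $\tau\in\{0,1\}$ by \eqref{eq:side}. Thus $A=(u,v)$, where $v=u$ if $\tau=0$ and $v=S(u)$ if $\tau=1$, and $Y$ reads $v$. Because $P(S(u))=u$, we have $B=(u,v)$ for both values of $\tau$. By \eqref{eq:reg}, $(X,Y)$ is within $\delta$ of $A=B$, so $V_A$ is on.

By \eqref{eq:V}, $V_B$ is then not on, and (b) implies that $v$ has no incoming edge. This excludes $\tau=1$. Hence $\tau=0$, and $u=v$ has an outgoing edge but no incoming edge. If $u$ were $0$, then $\|(X,Y)\|\le\delta$ and $V_0$ would be on, contrary to Step~1. So $u$ is an endpoint.

In the second case, $Y$ reads a vertex $v$ with an incoming edge, and $\|(X,Y)-B\|<1/5$. If $\beta=0$, then $V=V_B$ is on, contrary to \eqref{eq:V}. So again $\tau\in\{0,1\}$. Thus $B=(u,v)$, where $u=v$ if $\tau=0$ and $u=P(v)$ if $\tau=1$, and $X$ reads $u$. Because $S(P(v))=v$, we have $A=B$, so $V_B$ is on by \eqref{eq:reg} and (b). Then $V_A$ is not on, and $u$ has no outgoing edge. Hence $\tau=0$, and $u=v$ has an incoming edge but no outgoing edge. It differs from $0$ and is an endpoint.\hfill\qed

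\subsubsection{Proof of \cref{cor:eol}}

The game of \cref{thm:eol} has $N=2^{\Theta(m/\log m)}$, and $\epsilon=2^{-n^{0.9}}$ satisfies $1/\epsilon\le N$. A fully polynomial scheme therefore finds an endpoint in time $2^{O(m/\log m)}$. Since $\log\log N=\Theta(\log m)$, an algorithm running in time $N^{o(\log\log N)}$ finds one in time $2^{o(m)}$.\hfill\qed

\end{document}
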